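\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\p}{\partial}
\newcommand{\f}{\frac}
\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{frontmatter}

\title{Rearrangement of sources and a conjecture of Bucur and Laugesen on clamped plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bucur and Laugesen conjectured that, among bounded open sets of given volume in $\R^n$, $n\geq 3$, the ball minimizes
the clamped quotient $\|\Delta u\|_q/\|u\|_p$ whenever the corresponding Sobolev embedding is compact. We disprove this
conjecture in every dimension $n\geq 3$. For an open set of exponents with $q>1$, the ball is not even a local minimizer
among smooth convex domains. In high dimensions this also happens for the first eigenvalue of the $p$-biharmonic operator with $p$ close to $1$.
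On the other hand, we prove the conjecture when $q>\max\{n/4,2-2/n\}$ and $p$ is close to the critical exponent.
Both results use the rearrangement of sources, which also underlies the Adams type inequalities of Ruf-Sani and Yang.
\end{abstract}

\end{frontmatter}

\section{Introduction and main results}

For a bounded open set $\Omega\subset\R^n$ and exponents $p,q\geq 1$, consider the clamped quotient
\be\label{quot}
\lambda_{p,q}(\Omega)=\inf_{u\in C_0^\infty(\Omega),\,u\not\equiv 0}\f{\|\Delta u\|_{q}}{\|u\|_{p}}.
\ee
The number $\lambda_{2,2}(\Omega)^2$ is the first eigenvalue of the clamped plate, and Rayleigh conjectured that the disk
minimizes it when the area is fixed. Talenti \cite{T2} reduced this question to a problem on two balls. His approach was completed by
Nadirashvili \cite{N} for $n=2$ and by Ashbaugh-Benguria \cite{AB} for $n=2,3$, while Ashbaugh-Laugesen \cite{AL} showed that it
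is not sharp for $n\geq 4$. The cases $n=4,5$ are treated in recent preprints of Suragan \cite{S} and Dai-Sun-Zhang \cite{DSZ}.
For other exponents we refer to Parini-Ruf-Tarsi \cite{PRT}, Ashbaugh-Bucur-Laugesen-Leylekian \cite{ABLL} and Leylekian \cite{L2}.
The most general result known to us is the following one from \cite{BL1}, which is based on the comparison theorem of \cite{BL2}.\\

\noindent{\bf Theorem A} (Bucur-Laugesen). {\it If $n=2$, the disk minimizes the clamped quotient among bounded open sets of given
area for all $1\leq p,q\leq\infty$. If $n\geq 3$ and $q>n/2$, the ball is a minimizer for $p=\infty$.}\\

From now on $n\geq 3$, $B$ is the unit ball and $S=\p B$. We put
$$\beta=\f{2}{n}+\f{1}{p}-\f{1}{q},\qquad q^*=\f{nq}{n-2q}\ \ {\rm if}\ q<\f n2,\qquad q^*=\infty\ \ {\rm if}\ q\geq\f n2.$$
The embedding $W_0^{2,q}(\Omega)\hookrightarrow L^p(\Omega)$ is compact when $\beta>0$. For finite $p$ this means $p<q^*$.
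The quantity $|\Omega|^\beta\lambda_{p,q}(\Omega)$ is invariant under dilations. In \cite{BL1} it is conjectured that the ball is a minimizer in
the whole compact range, namely that
\be\label{conj}
|\Omega|^\beta\lambda_{p,q}(\Omega)\geq |B|^\beta\lambda_{p,q}(B)\quad{\rm for\ all\ bounded\ open}\ \Omega\subset\R^n,\quad{\rm whenever}\ \beta>0.
\ee

Our main purpose is to show that (\ref{conj}) is false in every dimension $n\geq 3$. We say that {\it the ball is unstable} for $(p,q)$ if there are smooth
convex domains $\Omega$, arbitrarily close to $B$ in the $C^\infty$ sense, with $|\Omega|=|B|$ and $\lambda_{p,q}(\Omega)<\lambda_{p,q}(B)$.\\

\noindent{\bf Theorem 1.1.} {\it Let $n\geq 3$ and let $p_0$ satisfy
\be\label{range}0<n-(n-2)p_0\leq\f{1}{2\log(16n)}.\ee
Then there exists $\delta>0$ such that the ball is unstable whenever $|p-p_0|<\delta$ and $1<q<1+\delta$.}\\

Since $p_0<n/(n-2)$, these exponents lie in the compact range when $\delta$ is small. In high dimensions the conjecture fails also on the diagonal $p=q$. There
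$\lambda_{p,p}(\Omega)^p$ is the first eigenvalue of $\Delta(|\Delta u|^{p-2}\Delta u)=\mu|u|^{p-2}u$ with clamped boundary conditions.\\

\noindent{\bf Theorem 1.2.} {\it There exists $n_0$ such that for every $n\geq n_0$ one can find $\delta>0$ for which the ball is unstable whenever
$1\leq p<1+\delta$ and $1<q<1+\delta$. In particular, the ball does not minimize the first eigenvalue of the clamped $p$-biharmonic operator at fixed volume
for $1<p<1+\delta$.}\\

Let $G(x,y)$ be the Dirichlet Green function of $-\Delta$ in $B$, and let $G_0=G(\cdot,0)$. If $G_0$ is extended by zero, its Laplacian is a measure of
total variation $2$. Thus $2/\|G_0\|_p$ is the natural radial value of (\ref{quot}) for $q=1$. Both theorems will be deduced from the following criterion.\\

\noindent{\bf Theorem 1.3.} {\it Let $n\geq 3$ and $1\leq p_0<n/(n-2)$. Suppose that
\be\label{crit}\lambda_{p_0,1}(B)<\f{2}{\|G_0\|_{p_0}}.\ee
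Then there exists $\delta>0$ such that the ball is unstable whenever $p\geq 1$, $|p-p_0|<\delta$ and $1<q<1+\delta$.}\\

It is natural to ask what survives of (\ref{conj}). The next theorem gives, in every dimension, an open set of finite exponents for which it is true.\\

\noindent{\bf Theorem 1.4.} {\it Let $n\geq 3$ and $\max\{n/4,\,2-2/n\}<q<\infty$. Then there exists $p_1<q^*$ such that the inequality in (\ref{conj})
holds for all $p_1<p<q^*$ and all bounded open sets $\Omega\subset\R^n$. For these exponents $\lambda_{p,q}(B)$ is attained by a radial function.}\\

Theorem 1.4 applies to the exponent $q=n/2$ of the Adams inequality in all dimensions, and to $q=2$ for $3\leq n\leq 7$. The constants
$\delta$, $n_0$ and $p_1$ come from limiting arguments and are not explicit. We do not determine the whole set of exponents for which the ball
is a minimizer, and we make no assertion about minimality for $q=1$.

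The method has two steps in common with the proof of the Adams type inequalities on the whole space by Ruf-Sani \cite{RS} and Yang \cite{Y}.
There one rearranges the source of a second order equation instead of the function itself, using the comparison theorems of \cite{T1,TV}, and one subtracts a boundary value
to obtain a function with zero Dirichlet data. For Theorem 1.3 we apply these two steps to the dual function $w=-|\Delta u|^{q-2}\Delta u$ of a minimizer $u$ on the ball.
We show that, unless the ball is unstable, $w$ equals an explicit constant on $S$. After subtracting this constant and rearranging the source $-\Delta w$, we obtain a lower bound for
$\lambda_{p,q}(B)$ which contradicts (\ref{crit}). The constancy of $|\Delta u|$ on the boundary of a smooth optimal plate is known for $p=q=2$, see \cite{M,L1}.
For $q$ near $1$ the equation is degenerate, and the main point is to exclude a jump in the sign of $w$ on $S$. For Theorem 1.4 we rearrange the source on the two nodal sets, as
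in \cite{T2,AB}, and prove that one of the two resulting balls disappears.

As an example, take $n=3$ and $p=2.9$, so that (\ref{range}) holds. By Theorem 1.1 the ball is not a minimizer if $q>1$ is close to $1$.
By Theorem 1.4 it is a minimizer if $q=3/2$ or $q=2$ and $p$ is large.

Section 2 contains the proofs of Theorems 1.1-1.3. Section 3, which is independent of it, contains the proof of Theorem 1.4.

\section{Instability of the ball}

In this section we assume $1\leq p<n/(n-2)$ and $1<q<2$. Hence $\beta>0$, and the conjugate exponents satisfy $p'>n/2$ and $q'>2$. We write
$\lambda=\lambda_{p,q}(B)$, $\phi(t)=|t|^{q'-2}t$ and
\be\label{c}c=\left(\f{q'\beta}{|B|}\right)^{1/q'}.\ee
We denote by $P(x,\theta)$ the Poisson kernel of $B$, normalized by $\int_SP(x,\theta)d\theta=1$. Standard facts on elliptic regularity and on harmonic
functions can be found in \cite{GT} and \cite{ABR}.

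\subsection{The dual function}

The norm $\|\Delta u\|_q$ is equivalent to the usual norm of $W_0^{2,q}(B)$. By the compact embedding there exists $u\in W_0^{2,q}(B)$ with
$\|\Delta u\|_q=1$ and $\|u\|_p=1/\lambda$. Define
$$f=-\Delta u,\qquad w=|f|^{q-2}f,\qquad g=\lambda^p|u|^{p-1}{\rm sgn}\,u,$$
and extend $u$ and $g$ by zero outside $B$. Then
\be\label{basic}f=\phi(w),\qquad \|w\|_{q'}=1,\qquad \|g\|_{p'}\leq\lambda,\qquad\int_Bgu\,dx=1.\ee
For every $\varphi\in W_0^{2,q}(B)$ we have $\int_Bg\varphi\, dx\leq\lambda\|\varphi\|_p\leq\|\Delta\varphi\|_q$, with equality for $\varphi=u$. Differentiating at $u$ gives
\be\label{EL}\int_Bw(-\Delta\varphi)\,dx=\int_Bg\varphi\, dx\quad{\rm for\ all}\ \varphi\in W_0^{2,q}(B).\ee
Let $W$ solve $-\Delta W=g$ in $B$, $W=0$ on $S$. Since $p'>n/2$, we have $W\in C(\overline B)$. By (\ref{EL}),
$$w=W+h,\qquad h\in L^{q'}(B)\ \ {\rm is\ harmonic}.$$

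\subsection{Deformations of the ball}

\noindent{\bf Lemma 2.1.} {\it If $|h(x_0)|>c$ for some $x_0\in B$, then the ball is unstable.}\\

\noindent{\it Proof.} Use polar coordinates $x=r\theta$. Let $\eta(\theta)=P(x_0,\theta)$ and
$$\Omega_t=\{r\theta:\ \theta\in S,\ 0\leq r<1+t\eta(\theta)\}.$$
For small $t>0$ these domains are smooth and convex. They tend to $B$ in $C^\infty$ as $t\ra0$, and $|\Omega_t\setminus B|=t+O(t^2)$.
Choose a smooth function $\zeta(r)$ which equals $0$ for $r\leq1/4$ and $1$ for $r\geq1/2$, and set
$$\varphi_t=\left\{\begin{array}{ll}\zeta(r)\left(t\eta(1-r)+\f12t^2\eta^2\right)&{\rm for}\ r\leq1,\\[1.5ex]
\f12(1+t\eta-r)^2&{\rm for}\ 1<r<1+t\eta.\end{array}\right.$$
The values and first derivatives of the two pieces agree on $S$, so $\varphi_t\in W_0^{2,q}(\Omega_t)$. On $\Omega_t\setminus \overline B$ we have $\Delta\varphi_t=1+O(t)$.
On $B$ we have $\varphi_t=t\psi+O(t^2)$ in $C^2(\overline B)$, where $\psi=\zeta(r)\eta(\theta)(1-r)$.

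Notice that $\psi=0$ and $-\p_r\psi=\eta$ on $S$. For $\rho<1$, Green's formula gives
$$\int_Bh(\rho x)(-\Delta\psi)\,dx=\int_Sh(\rho\theta)\eta(\theta)\,d\theta=h(\rho x_0).$$
Letting $\rho\ra1$ and using $\int_BW(-\Delta\psi)dx=\int_Bg\psi\, dx$, we obtain
\be\label{green}\int_Bw(-\Delta\psi)\,dx-\int_Bg\psi\, dx=h(x_0).\ee

Fix $b\in\R$ and put $v=u+b\varphi_t\in W_0^{2,q}(\Omega_t)$. Then
\begin{align*}
\|\Delta v\|_q^q&=1+qbt\int_Bw(-\Delta\psi)\,dx+|b|^qt+o(t),\\
\lambda\|v\|_p&\geq\int_Bgv\,dx=1+bt\int_Bg\psi\, dx+o(t).
\end{align*}
Together with (\ref{green}), this yields
$$\f{|\Omega_t|^\beta\lambda_{p,q}(\Omega_t)}{|B|^\beta\lambda}\leq1+t\left(\f{\beta}{|B|}+bh(x_0)+\f{|b|^q}{q}\right)+o(t).$$
For $b=-\phi(h(x_0))$ the bracket equals $(c^{q'}-|h(x_0)|^{q'})/q'<0$. It remains to dilate $\Omega_t$ to the volume of $B$. $\hfill\Box$

\subsection{Boundary values of the dual function}

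In this subsection we suppose that $|h|\leq c$ in $B$, and we prove that $h$ is constant. Under this assumption $w$ and $f$ are bounded. Hence $u\in W^{2,s}(\R^n)$ for all
$1<s<\infty$, so $u\in C^1(\R^n)$, $g$ is bounded, and $W\in C^1(\overline B)$. Moreover $h$ is the Poisson integral of its radial limit
$h^*\in L^\infty(S)$.\\

\noindent{\bf Lemma 2.2.} {\it If $|h|\leq c$ in $B$, then $|h^*|=c$ almost everywhere on $S$.}\\

\noindent{\it Proof.} For $\rho=1-\epsilon<1$ let $w_\rho(x)=w(\rho x)$ and $h_\rho(x)=h(\rho x)$. Expand $h^*=\sum_kY_k$ in spherical harmonics, with $Y_k$ of degree $k$. Then
$$\f1\epsilon\|h_\rho-h\|_{L^2(B)}^2=\sum_k\f{(1-\rho^k)^2}{\epsilon(2k+n)}\|Y_k\|_{L^2(S)}^2\leq\sum_k(1-\rho^k)\|Y_k\|_{L^2(S)}^2\ra0$$
as $\epsilon\ra0$. Since $W\in C^1(\overline B)$, it follows that $\|w_\rho-w\|_2^2=o(\epsilon)$. As $w$ is bounded and $q'>2$, Taylor's formula gives
\be\label{taylor}\int_B|w_\rho|^{q'}dx=1+q'\left(\int_Bfw_\rho\, dx-1\right)+o(\epsilon).\ee
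We have $-\Delta w_\rho=\rho^2g(\rho x)$ in $B$, and
$$\int_Bg\,y\cdot\nabla u\,dy=\f{\lambda^p}{p}\int_By\cdot\nabla|u|^pdy=-\f np.$$
Therefore
\be\label{po1}\int_Bfw_\rho\, dx=\rho^{2-n}\int_Bg(y)u(y/\rho)\,dy=1+\epsilon\left(n-2-\f np\right)+o(\epsilon).\ee
On the other hand, since $W=0$ on $S$,
\be\label{po2}\int_B|w_\rho|^{q'}dx=\rho^{-n}\int_{|x|<\rho}|w|^{q'}dx=1+\epsilon\left(n-\int_S|h^*|^{q'}d\theta\right)+o(\epsilon).\ee
Inserting (\ref{po1}) and (\ref{po2}) into (\ref{taylor}), we get the Pohozaev type identity
$$\int_S|h^*|^{q'}d\theta=nq'\beta=c^{q'}|S|.$$
Since $|h^*|\leq c$, the lemma follows. $\hfill\Box$\\

Let $R_t$ be the rotation by the angle $t$ in one of the coordinate planes. Its generator $D=x_i\p_j-x_j\p_i$ commutes with $\Delta$.
For a function $k$ we write $k^t=k\circ R_t$. The next two lemmas hold for each coordinate plane.\\

\noindent{\bf Lemma 2.3.} {\it If $|h|\leq c$ in $B$, then $\|h^t-h\|_{L^{q'}(B)}=o(t^{2/q'})$ as $t\ra0+$.}\\

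\noindent{\it Proof.} Subtract (\ref{EL}) from its rotated version and take $\varphi=u^t-u$. We find
\be\label{dq}\int_B(f^t-f)(w^t-w)\,dx=\int_B(g^t-g)(u^t-u)\,dx=\int_Bg\,(2u-u^t-u^{-t})\,dx\leq Ct^2,\ee
because $g\in L^\infty$ and $u\in W^{2,1}(\R^n)$. Let $V=|w|^{(q'-2)/2}w$, which belongs to $C^1(B)$. Since $q'>2$, we have the elementary pointwise inequalities
$$|w^t-w|^{q'}\leq C|V^t-V|^2\leq C'(f^t-f)(w^t-w).$$
By (\ref{dq}) and Fatou's lemma, $DV\in L^2(B)$. For fixed $\rho<1$, the function $w$ is Lipschitz on $\{|x|\leq\rho\}$, and the annulus $\{\rho<|x|<1\}$ is invariant under $R_t$. Hence
$$\int_B|w^t-w|^{q'}dx\leq C_\rho t^{q'}+Ct^2\int_{\rho<|x|<1}|DV|^2dx,$$
where $C$ does not depend on $\rho$. Divide by $t^2$, let $t\ra0$ and then let $\rho\ra1$. This gives $\|w^t-w\|_{q'}=o(t^{2/q'})$. Finally
$\|W^t-W\|_{q'}=O(t)=o(t^{2/q'})$. $\hfill\Box$\\

We transfer this estimate to the boundary by a classical argument of Hardy-Littlewood type.\\

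\noindent{\bf Lemma 2.4.} {\it If $|h|\leq c$ in $B$, then $\|(h^*)^t-h^*\|_{L^{q'}(S)}=o(t^{1/q'})$ as $t\ra0+$.}\\

\noindent{\it Proof.} For $0<t<1/4$ let $\|k\|_{(t)}$ denote the $L^{q'}(S)$ norm of $\theta\mapsto k((1-t)\theta)$. If $k$ is harmonic in $B$, its spherical $L^{q'}$ means increase with the radius.
This and the interior gradient estimate imply
\be\label{means}\|k\|_{(t)}\leq Ct^{-1/q'}\|k\|_{L^{q'}(B)},\qquad\|Dk\|_{(2t)}\leq Ct^{-1}\|k\|_{(t)}.\ee
By Lemma 2.3 and the first inequality in (\ref{means}),
\be\label{m1}\sup_{0<\tau\leq t}\|h^\tau-h\|_{(t)}=o(t^{1/q'}).\ee
The identity
$$t\,Dh=(h^t-h)-\int_0^tD(h^\tau-h)\,d\tau,$$
together with (\ref{means}) and (\ref{m1}), gives $\|Dh\|_{(t)}=o(t^{1/q'-1})$. Since $Dh$ is harmonic, (\ref{means}) then gives $\|D(Dh)\|_{(t)}=o(t^{1/q'-2})$.

The Laplace-Beltrami operator $\Delta_S$ is the sum of the operators $D^2$ over all coordinate planes, and
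$$\p_r(r^{n-1}\p_rh)=-r^{n-3}\Delta_Sh.$$
Integrating from $r=3/4$ and using $1/q'-2<-1$, we obtain $\|\p_rh\|_{(t)}=o(t^{1/q'-1})$. A second integration, now from $r=1-t$ to $r=1$, yields
$$\|h^*-h((1-t)\,\cdot)\|_{L^{q'}(S)}=o(t^{1/q'}).$$
The same holds for the rotated functions. The lemma follows from (\ref{m1}) and the triangle inequality. $\hfill\Box$\\

\noindent{\bf Lemma 2.5.} {\it If $|h|\leq c$ in $B$, then $h\equiv c$ or $h\equiv-c$.}\\

\noindent{\it Proof.} We use a standard argument, compare \cite{Br}. By Lemma 2.2, $h^*=c$ on a measurable set $E\subset S$ and $h^*=-c$ almost everywhere on $S\setminus E$.
Lemma 2.4 says that $|R_tE\,\triangle\, E|=o(t)$. For fixed $t>0$ we deduce
$$|R_tE\,\triangle\, E|\leq j\,|R_{t/j}E\,\triangle\, E|\ra0\quad{\rm as}\quad j\ra\infty.$$
So $E$ is invariant, up to null sets, under rotations in all coordinate planes. These generate $SO(n)$, and hence $E$ or its complement is null. $\hfill\Box$

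\subsection{Proof of Theorem 1.3}

We use Talenti's comparison theorem \cite{T1} in the following form. Let $k^\sharp$ denote the Schwarz rearrangement of $|k|$. If $g\in L^s(B)$ with $s>n/2$, and $W$ and $\widetilde W$ vanish on $S$ and solve
$-\Delta W=g$ and $-\Delta\widetilde W=g^\sharp$ in $B$, then $W^\sharp\leq\widetilde W$.\\

\noindent{\bf Lemma 2.6.} {\it Suppose the ball is not unstable for $(p,q)$. For $\epsilon>0$ let $A_\epsilon=\{x\in B:G_0(x)<\epsilon\}$. Then
\be\label{key}c-\lambda|B|^{1/p}\epsilon\leq\left(\f{|B|}{|A_\epsilon|}\right)^{q-1}\left(\lambda\|G_0\|_p-c\right)_+.\ee}

\noindent{\it Proof.} By Lemmas 2.1 and 2.5, after changing the sign of $u$ if necessary, we have $w=W-c$. Since $u\in W_0^{2,q}(B)$, the integral of $f$ is zero. As $\phi$ is increasing, the
comparison theorem gives
\be\label{mean}0=\int_B\phi(W-c)\,dx\leq\int_B\phi(W^\sharp-c)\,dx\leq\int_B\phi(\widetilde W-c)\,dx.\ee
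The function $\widetilde W$ is given by
$$\widetilde W(x)=\int_{|x|}^1\f{1}{|S|r^{n-1}}\int_{|y|<r}g^\sharp\, dy\,dr.$$
By (\ref{basic}) and the H\"older inequality, it follows that
$$\widetilde W(x)\leq\int_BG_0\,g^\sharp dy\leq\lambda\|G_0\|_p,\qquad\widetilde W(x)\leq\|g\|_1G_0(x)\leq\lambda|B|^{1/p}G_0(x).$$
We may assume that the left side of (\ref{key}) is positive. Using the second bound on $A_\epsilon$ and the first bound elsewhere, we get from (\ref{mean})
$$0\leq|B|\left(\lambda\|G_0\|_p-c\right)_+^{q'-1}-|A_\epsilon|\left(c-\lambda|B|^{1/p}\epsilon\right)^{q'-1}.$$
Since $1/(q'-1)=q-1$, this is (\ref{key}). $\hfill\Box$\\

\noindent{\it Proof of Theorem 1.3.} Otherwise there is a sequence $(p_k,q_k)\ra(p_0,1)$, with $p_k\geq1$ and $q_k>1$, for which the ball is not unstable. Inserting a fixed function of $C_0^\infty(B)$
into (\ref{quot}) shows that $\limsup_k\lambda_{p_k,q_k}(B)\leq\lambda_{p_0,1}(B)$. Thus, along a subsequence,
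$$\lambda_{p_k,q_k}(B)\ra\lambda_\infty\leq\lambda_{p_0,1}(B).$$
The corresponding numbers $\beta$ tend to $2/n+1/p_0-1>0$, and $q_k'\ra\infty$. Hence the constants $c$ in (\ref{c}) tend to $1$. Also $\|G_0\|_{p_k}\ra\|G_0\|_{p_0}$ and $|A_\epsilon|>0$.
Letting first $k\ra\infty$ and then $\epsilon\ra0$ in (\ref{key}), we obtain
$$1\leq\left(\lambda_\infty\|G_0\|_{p_0}-1\right)_+.$$
So $\lambda_\infty\geq2/\|G_0\|_{p_0}$, which contradicts (\ref{crit}). $\hfill\Box$

\subsection{Proofs of Theorems 1.1 and 1.2}

We verify (\ref{crit}) with a dipole. Let $a=te_1$ with $0<t<1$, let $B_+=B\cap\{x_1>0\}$, and let
$$U=G(\cdot,a)-G(\cdot,-a),$$
extended by zero. The function $U$ is odd in $x_1$, and on $B_+$ it is the Green function of $B_+$ with pole $a$. Let $\omega$ be the harmonic measure in $B_+$, at the point $a$, of the spherical part of $\p B_+$. In $\R^n$ we have
$$-\Delta U=\delta_a-\delta_{-a}-\left(P(a,\theta)-P(-a,\theta)\right)d\theta.$$
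The difference of the Poisson kernels has the sign of $\theta_1$, so this measure has total variation $2+2\omega$. Contracting $U$ slightly and mollifying it, we obtain functions in $C_0^\infty(B)$ which show that
$\lambda_{p_0,1}(B)\leq2(1+\omega)/\|U\|_{p_0}$. Hence (\ref{crit}) holds as soon as
\be\label{dip}\|U\|_{p_0}>(1+\omega)\|G_0\|_{p_0}.\ee

\noindent{\it Proof of Theorem 1.1.} Take $t=1/(16n)$. The ball of radius $t$ centered at $a$ lies in $B_+$, so $U$ dominates its Green function $t^{2-n}G_0((x-a)/t)$. By (\ref{range}),
$$\|U\|_{p_0}^{p_0}\geq2\,t^{\,n-(n-2)p_0}\|G_0\|_{p_0}^{p_0}\geq2e^{-1/2}\|G_0\|_{p_0}^{p_0}>\f65\|G_0\|_{p_0}^{p_0}.$$
The polynomial $|x|^2+nx_1(1-x_1)$ is harmonic. It is nonnegative on the flat part of $\p B_+$ and at least $1$ on the spherical part. Hence $\omega\leq nt=1/16$.
Since $p_0<3$, we have $(1+\omega)^{p_0}\leq(17/16)^3<6/5$. This proves (\ref{dip}), and Theorem 1.3 applies. $\hfill\Box$\\

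\noindent{\it Proof of Theorem 1.2.} Take $p_0=1$, $n>4$ and $t=2/\sqrt n$. Let $X_s$ be a standard Brownian motion in $\R^n$ started at $a$. Let $\tau_1$ be its exit time from $B$ and $\tau_2$ its hitting time of
$\{x_1=0\}$. Then
$$\|G_0\|_1=\f1{2n},\qquad\|U\|_1=\mathbb{E}\min\{\tau_1,\tau_2\},\qquad\omega=\mathbb{P}(\tau_1<\tau_2).$$
At the time $s=2/n$, the martingale $|X_s|^2-|a|^2-ns$ has variance $2ns^2+4|a|^2s=O(1/n)$. Since $|a|\ra0$, Doob's inequality shows that $n\tau_1\ra1$ in probability as $n\ra\infty$.
By Brownian scaling, the law of $n\tau_2$ does not depend on $n$, and its density is
$$\sqrt{2/\pi}\,s^{-3/2}e^{-2/s}.$$
This density is strictly increasing on $(0,1]$. So $m(s)=\mathbb{P}(n\tau_2>s)$ is strictly concave on $[0,1]$, and $m(0)=1$. The pair $(n\tau_1,n\tau_2)$ converges in law, and therefore
$$\liminf_{n\ra\infty}\f{\|U\|_1}{\|G_0\|_1}\geq2\int_0^1m(s)\,ds>1+m(1)=\lim_{n\ra\infty}(1+\omega).$$
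Thus (\ref{dip}) holds for all large $n$, and Theorem 1.3 applies. $\hfill\Box$

\section{Minimality of the ball near the critical exponent}

In this section $q>\max\{n/4,2-2/n\}$ is fixed. The condition $q>n/4$ gives $q^*>2q$, and we consider $2q<p<q^*$. Constants $C$ depend only on $n$ and $q$.
We still write $\phi(t)=|t|^{q'-2}t$, and we let $A(s)=n|B|^{1/n}s^{1-1/n}$ be the perimeter of a ball of volume $s$.

\subsection{Reduction to two balls}

For $K\in W_0^{1,q}(0,1)$ and $\sigma\in[0,1]$, put
$$\sigma_1=\sigma,\qquad\sigma_2=1-\sigma,\qquad K_1(s)=K(s),\qquad K_2(s)=K(1-s),$$
and define
\be\label{vi}v_i(s)=\int_s^{\sigma_i}\f{K_i(\tau)}{A(\tau)^2}\,d\tau\quad(0<s\leq\sigma_i),\qquad\mathcal F(K,\sigma)=\sum_{i=1}^2\int_0^{\sigma_i}|v_i|^pds.\ee
Regarded as a function of $x$ through $s=|B||x|^n$, $v_i$ is the solution of $-\Delta v_i=K_i'$ on the ball of volume $\sigma_i$ with zero Dirichlet data. Let
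\be\label{M}M^p=\sup\left\{\mathcal F(K,\sigma):\ \|K'\|_q\leq1,\ 0\leq\sigma\leq1\right\}.\ee
If $\|K'\|_q\leq1$, then $|K_i(s)|\leq s^{1/q'}$. Hence $|v_i(s)|\leq C\int_s^1\tau^{2/n-1/q-1}d\tau$, and the right side belongs to $L^p(0,1)$ because $\beta>0$.
By the Arzel\`a-Ascoli theorem and dominated convergence, the supremum (\ref{M}) is attained. Replacing $K$ by $|K|$, we obtain a maximizer with $K\geq0$ and $\|K'\|_q=1$.

The following lemma is Talenti's reduction \cite{T2}. We include its short proof.\\

\noindent{\bf Lemma 3.1.} {\it If $\Omega$ is a bounded open set with $|\Omega|=1$, then $\lambda_{p,q}(\Omega)\geq1/M$.}\\

\noindent{\it Proof.} Let $u\in C_0^\infty(\Omega)$ with $\|\Delta u\|_q=1$. Put $D_1=\{u>0\}$, $D_2=\Omega\setminus D_1$ and $\sigma_i=|D_i|$.
Let $f_1$ and $f_2$ be the nonincreasing rearrangements, with their signs retained, of $-\Delta u$ on $D_1$ and of $\Delta u$ on $D_2$. Set $K_i(s)=\int_0^sf_i\,d\tau$.

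Since $\int_\Omega\Delta u\,dx=0$, we have $K_1(\sigma_1)=K_2(\sigma_2)$. So $K_1$ and $K_2$ come from one function $K\in W_0^{1,q}(0,1)$ with $\|K'\|_q=1$.
Let $\mu(t)=|\{u>t\}|$. For every regular value $t\in(0,\max u)$,
$$0\leq\int_{\{u=t\}}|\nabla u|\,d\mathcal H^{n-1}=\int_{\{u>t\}}(-\Delta u)\,dx\leq K_1(\mu(t)).$$
Letting $t\ra0$ shows that $K_1(\sigma_1)\geq0$. As the functions $K_i$ are concave, they are nonnegative. The isoperimetric inequality, the coarea formula and the Cauchy-Schwarz inequality give
$$A(\mu(t))^2\leq-\mu'(t)K_1(\mu(t))$$
for almost every $t\in(0,\max u)$. Thus the nonnegative nondecreasing function $v_1(\mu(t))$ has derivative at least $1$ almost everywhere, and so $v_1(\mu(t))\geq t$. This means that
$\mu(t)\leq|\{v_1\geq t\}|$, whence $\|u_+\|_p\leq\|v_1\|_p$. In the same way $\|u_-\|_p\leq\|v_2\|_p$. Therefore $\|u\|_p^p\leq\mathcal F(K,\sigma_1)\leq M^p$. $\hfill\Box$

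\subsection{Maximizers with two balls}

Let $N$ be the best constant in the inequality
$$\left\|\int_s^1\f{K}{A^2}\,d\tau\right\|_{L^p(0,1)}\leq N\|K'\|_{L^q(0,1)},\qquad K(0)=0.$$
It is finite by the estimate following (\ref{M}). By scaling, the best constant on $(0,\sigma)$ is $N\sigma^\beta$. A fixed test function shows that $M,N\geq1/C$. We set $\kappa=N/M$.

Suppose that $(K,\sigma)$ is a maximizer with $K\geq0$ and $0<\sigma<1$. Define
$$E_i=\int_0^{\sigma_i}|K_i'|^qds,\qquad P_i=M^{-p}\int_0^{\sigma_i}v_i^pds,$$
$$\Psi_i(s)=M^{-p}\int_0^sv_i^{p-1}d\tau,\qquad W_i(s)=\int_s^{\sigma_i}\f{\Psi_i}{A^2}\,d\tau.$$
Then $E_1+E_2=P_1+P_2=1$, and by the definition of $N$,
\be\label{PE}P_i\leq\kappa^pE_i^{p/q}.\ee

Varying $K$, we find that $y=|K'|^{q-2}K'$ is continuous on $(0,1)$ and satisfies
$$-y'(s)=\f{\Psi_1(s)}{A(s)^2}\ \ {\rm on}\ (0,\sigma),\qquad-y'(s)=\f{\Psi_2(1-s)}{A(1-s)^2}\ \ {\rm on}\ (\sigma,1).$$
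Hence $K$ is concave. In particular $\Phi=K(\sigma)>0$ and $E_1,E_2>0$. The problem is symmetric under $s\mapsto1-s$, so we may assume that $y(\sigma)=-\gamma$ with $\gamma\geq0$. Then
\be\label{Kp}K_1'=\phi(W_1-\gamma),\qquad K_2'=\phi(W_2+\gamma).\ee
Varying $\sigma$ with $K$ fixed, and using $\Phi>0$, we obtain
\be\label{theta}\f{\Psi_1(\sigma_1)}{A(\sigma_1)^2}=\f{\Psi_2(\sigma_2)}{A(\sigma_2)^2}=:\Theta.\ee
For $k\in L^q(0,\sigma_i)$, Fubini's theorem gives
\be\label{dual}\int_0^{\sigma_i}W_ik\,ds=M^{-p}\int_0^{\sigma_i}v_i^{p-1}(s)\int_s^{\sigma_i}\f{1}{A(\tau)^2}\int_0^\tau k\,d\xi\,d\tau\,ds.\ee
Taking $k=K_i'$ and using (\ref{Kp}), we get
\be\label{energy}E_1=P_1-\gamma\Phi,\qquad E_2=P_2+\gamma\Phi.\ee

\noindent{\bf Lemma 3.2.} {\it There holds $\gamma\leq C(1+\kappa)$ and $\gamma\leq C\Theta$.}\\

\noindent{\it Proof.} By (\ref{dual}), the H\"older inequality and the definition of $N$, we have $\|W_1\|_{q'}\leq\kappa$. By (\ref{Kp}), $\|W_1-\gamma\|_{q'}\leq1$ and $\|W_2+\gamma\|_{q'}\leq1$.
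Since $W_2\geq0$, it follows that $\gamma\sigma_1^{1/q'}\leq1+\kappa$ and $\gamma\sigma_2^{1/q'}\leq1$. One of $\sigma_1,\sigma_2$ is at least $1/2$, and the first bound follows.

For $z\geq0$ one has $\phi(z-\gamma)\leq2z^{q'-1}-(\gamma/2)^{q'-1}$. Since $\int_0^{\sigma_1}\phi(W_1-\gamma)ds=\Phi>0$, we deduce
$$\gamma^{q'-1}\leq\f{C}{\sigma_1}\int_0^{\sigma_1}W_1^{q'-1}ds.$$
Now $W_1(s)\leq C\Psi_1(\sigma_1)s^{2/n-1}$, and the assumption $q>2-2/n$ means that $(q'-1)(1-2/n)<1$. Hence
$$\gamma\leq C\Psi_1(\sigma_1)\sigma_1^{2/n-1}\leq C\Theta\sigma_1\leq C\Theta.\eqno\Box$$

\noindent{\bf Lemma 3.3.} {\it Suppose that maximizers as above exist for a sequence of exponents $p\ra q^*$. Then $\kappa$ is bounded and $E_2\ra0$ along a subsequence.}\\

\noindent{\it Proof.} By (\ref{energy}) and (\ref{PE}), $E_1\leq P_1\leq\kappa^pE_1^{p/q}$. Thus
\be\label{E1}E_1\geq\kappa^{-pq/(p-q)},\ee
and $pq/(p-q)\leq2q$. We distinguish two cases.

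First let $q\leq n/2$, so that $\beta\ra0$. Fix $\rho\in(0,1)$. On $(0,\rho)$ take a nonnegative function $\widetilde K$, with $\widetilde K(0)=0$ and $\|\widetilde K'\|_q=1$, which almost realizes the constant $N\rho^\beta$.
Extend it linearly to $[\rho,1]$ so that $\widetilde K(1)=0$. Since $\widetilde K(\rho)\leq\rho^{1/q'}$, the extension adds at most $(\rho/(1-\rho))^{q-1}$ to $\int|\widetilde K'|^qds$. Hence
$$M\geq N\rho^\beta\left(1+\Big(\f{\rho}{1-\rho}\Big)^{q-1}\right)^{-1/q}.$$
Letting $\beta\ra0$ and then $\rho\ra0$, we get $\limsup\kappa\leq1$. By (\ref{E1}), $E_1\ra1$, that is, $E_2\ra0$.

Next let $q>n/2$, so that $p\ra\infty$. Now $s^{1/q'}/A(s)^2$ is integrable on $(0,1)$. So $N\leq C$ and $\kappa$ is bounded. Put
$$M_\infty=\sup\left\{\int_0^1\f{\widetilde K}{A^2}\,ds:\ \widetilde K\in W_0^{1,q}(0,1),\ \|\widetilde K'\|_q\leq1\right\}.$$
Testing (\ref{M}) with $\sigma=1$ gives $\liminf M\geq M_\infty$, while $M\leq2^{1/p}\max\{v_1(0),v_2(0)\}$. Along a subsequence, $\sigma\ra\overline\sigma$, and $K\ra\overline K$ uniformly and weakly in $W_0^{1,q}(0,1)$.
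We may also assume that the maximum of $v_1(0)$ and $v_2(0)$ is always attained for the same index. If this index is $1$, then
$$M_\infty\leq\int_0^{\overline\sigma}\f{\overline K}{A^2}\,ds\leq\int_0^1\f{\overline K}{A^2}\,ds\leq M_\infty\|\overline K'\|_q\leq M_\infty.$$
The function $\overline K$ is concave, nonnegative and not identically zero, so it is positive on $(0,1)$. Hence $\overline\sigma=1$ and $\|\overline K'\|_q=1$. It follows that $K'\ra\overline K'$ strongly in $L^q(0,1)$,
and so $E_2\ra0$. If the index is $2$, the same argument gives $E_1\ra0$, which is excluded by (\ref{E1}). $\hfill\Box$

\subsection{Proof of Theorem 1.4}

We claim that, for $p$ close to $q^*$, every maximizer of (\ref{M}) with $K\geq0$ has $\sigma\in\{0,1\}$. If not, we may pass to the subsequence given by Lemma 3.3.
Since $q^*>2q$, the exponent $1/q-2/p$ stays bounded below by a positive number. As $\kappa$ is bounded and $E_2\ra0$,
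\be\label{small}\kappa^pE_2^{p/q-2}=\left(\kappa E_2^{1/q-2/p}\right)^p\ra0.\ee
By (\ref{PE}) and (\ref{small}), we eventually have $P_2\leq E_2/2$. Then (\ref{energy}) and the H\"older inequality give
$$E_2\leq2\gamma\Phi\leq2\gamma\sigma_2^{1/q'}E_2^{1/q}.$$
Thus $\gamma>0$ and
\be\label{sig}\sigma_2\geq(2\gamma)^{-q'}E_2.\ee

We now estimate $\Theta$ on the second ball. By (\ref{theta}), the H\"older inequality and $\|v_2\|_p\leq N\sigma_2^\beta E_2^{1/q}$,
$$\Theta\leq CM^{-p}\|v_2\|_p^{p-1}\sigma_2^{1/p+2/n-2}\leq C\f{\kappa^p}{N}E_2^{(p-1)/q}\sigma_2^{\beta p+1/q-2}.$$
Using $N\geq1/C$, $\sigma_2^{\beta p}\leq1$, (\ref{sig}) and $q'(2-1/q)=q'+1$, we arrive at
$$\Theta\leq C\kappa^pE_2^{p/q-2}\gamma^{q'+1}.$$
By Lemma 3.2, $\gamma$ is bounded and $\gamma\leq C\Theta$. Dividing by $\gamma$, we obtain
$$1\leq C\gamma^{q'}\kappa^pE_2^{p/q-2},$$
which contradicts (\ref{small}). This proves the claim.

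By symmetry we may therefore take a maximizer with $\sigma=1$. Let $B^1$ be the centered ball of volume $1$, and let $v(x)=v_1(|B||x|^n)$. Then $v\in W^{2,q}(B^1)$ and $v=0$ on $\p B^1$. Since $K(1)=0$, also
$\nabla v=0$ on $\p B^1$. Hence $v\in W_0^{2,q}(B^1)$, with $\|\Delta v\|_q=1$ and $\|v\|_p=M$. Together with Lemma 3.1, this gives
$$\lambda_{p,q}(B^1)\leq\f1M\leq\lambda_{p,q}(\Omega)$$
for every bounded open set $\Omega$ of volume $1$. Taking $\Omega=B^1$ shows that the radial function $v$ is a minimizer. Sets of arbitrary volume are handled by dilation. $\hfill\Box$

\end{document}
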